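\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\vp{\varphi}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\begin{frontmatter}
\title{Regularity of 3D axisymmetric Navier-Stokes equations under a $|\ln r|^{-1/4}$ bound on the swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an axisymmetric solution of the three-dimensional Navier-Stokes equations stays smooth as long as $|ru^\theta|\le\delta|\ln r|^{-1/4}$ near the axis, where $\delta$ is an absolute constant. The best exponent previously known was $5/4$. The proof replaces the $L^2$ norm of $\omega^\theta/r$ by its distances to a family of convex sets, and the $L^2$ norm of $\omega^r/r$ by a two-point functional of $ru^\theta$. We also obtain global well-posedness for small $\|ru_0^\theta\|_\infty$, with the same gain in the exponent.
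\end{abstract}
\end{frontmatter}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=0,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\R^3$ for axisymmetric fields $u=u^re_r+u^\theta e_\theta+u^ze_z$, whose components depend only on $t$, $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. With $\omega=\operatorname{curl}u$, put
$$
b=u^re_r+u^ze_z,\quad \Gamma=ru^\theta,\quad \Omega=\frac{\omega^\theta}r,\quad J=\frac{\omega^r}r=-\frac{\Gamma_z}{r^2},\quad U=\frac{u^r}r .
$$
(In \cite{CFZ}, $\Gamma,\Omega,J$ are called $\Theta,\Gamma,\Phi$.) Then $\operatorname{div}b=0$ and
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(\partial_t+b\cdot\nabla-\Delta+\tfrac2r\partial_r)\Gamma=0,\\
&(\partial_t+b\cdot\nabla-\Delta-\tfrac2r\partial_r)\Omega=r^{-4}\partial_z(\Gamma^2),\\
&(\Delta+\tfrac2r\partial_r)U=\Omega_z .
\end{aligned}\right.
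\end{equation}

Solutions with $\Gamma=0$ are globally smooth \cite{Lady,UY}. In general, the maximum principle gives the scale-invariant bound $\|\Gamma(t)\|_\infty\le\|\Gamma_0\|_\infty$ \cite{CL}, and one asks how much more must be known about $\Gamma$ to exclude a singularity. Chen, Fang and Zhang \cite{CFZ} estimated the pair $(J,\Omega)$ in $L^2$ and proved regularity when
$$
r^du^\theta\in L^s_tL^q_x,\qquad \frac2s+\frac3q\le1-d,\qquad q>\frac3{1-d},\qquad 0\le d<1 .
$$
This covers $|\Gamma|\le Cr^\alpha$ for every $\alpha>0$, while the maximum principle corresponds to the excluded endpoint $d=1$. Later work approached that endpoint through conditions
\begin{equation}\label{logk}
|\Gamma|\le C|\ln r|^{-k}\quad\text{near the axis}.
\end{equation}
Lei and Zhang \cite{LZ} obtained $k=2$, and Wei \cite{Wei} obtained $k=3/2$ with $C=1$. Recently Palasek \cite{Pal} reached $k=5/4$ with $C$ small; the same exponent appears in a draft of Zhou \cite{Zhou}. Every $k>0$ is allowed if one also assumes a nearly critical bound on $b$ \cite{LP}. Palasek \cite[\S1.3]{Pal} points out that even a lossless estimate of the stretching term would take the $(J,\Omega)$ scheme only to $k=1$.

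Our main result gives $k=1/4$.

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $u$ be a Leray-Hopf solution of \eqref{NS} with axisymmetric, divergence-free data $u_0\in H^2(\R^3)$, and let $0<T<\infty$. If
\begin{equation}\label{hyp}
\liminf_{R\to0}\ |\ln R|^{1/4}\,\|ru^\theta\|_{L^\infty((0,T)\times\{r\le R\})}<\delta,
\end{equation}
then $u$ is smooth in $(0,T]\times\R^3$. In particular, \eqref{logk} implies regularity for every $k>1/4$ and every $C$.
\end{thm}

The main loss in earlier proofs comes from the source term $\int r^{-2}\Gamma J\Omega\,dx$, because Hardy's inequality with weight $r^{-2}$ fails by the square of a logarithm. We avoid this by splitting
$$
\Omega=\vp-r^{-2}\eta_z,\qquad |\eta|\le a,
$$
with $\|\vp\|_2$ as small as possible, and estimating $\vp$ for a geometric sequence of values of $a$. Diffusion still dissipates $\|\nabla\vp\|_2^2$, the transport error carries the small factor $a$, and a substitute for Hardy's inequality holds with no logarithm (Lemmas \ref{proj} and \ref{layers}). The swirl is measured by a functional comparable to
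$$
\iiint\frac{|\Gamma(r,z)-\Gamma(r,z')|^{7/2}}{r^3|z-z'|^3}\,dr\,dz\,dz',
$$
whose dissipation controls the source term (Lemma \ref{source}). Both functionals are invariant under the strain $(r,z)\mapsto(\lambda r,\lambda^{-2}z)$ and under the shears $(r,z)\mapsto(r,z+c(r))$, so these parts of the flow produce no error.

\begin{rem}
On each vertical line, our splitting is the total variation denoising of Rudin, Osher and Fatemi \cite{ROF}, also known as the taut string construction \cite{Gra}. Lemma \ref{source} is related to interpolation between $BV$ and Besov spaces \cite{CDDD}. The use of the trace bound in \eqref{bs2} is due to \cite{Pal,Zhou}, and controlling the region away from the axis by the energy follows \cite{Wei}. Unlike these three papers, we do not need $\Gamma_0\in L^\infty(\R^3)$ in Theorem \ref{main}.
\end{rem}

\begin{rem}
The natural goal is $k=0$, that is, regularity when $|\Gamma|$ is below an absolute constant. We do not prove this. A logarithm enters our argument only through \eqref{log}. We also treat only the pointwise scale \eqref{logk}, and do not extend the criteria of \cite{CFZ} with $s$ or $q$ finite.
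\end{rem}

The same estimates give a condition on the data alone. The corresponding results in \cite{Wei} and \cite{Pal} have exponents $3/2$ and $5/4$.

\begin{thm}\label{global}
There is an absolute constant $\delta_1>0$ with the following property. Let $u_0\in H^2(\R^3)$ be axisymmetric and divergence-free, and suppose that
$$
\|ru_0^\theta\|_\infty\le\delta_1\big(\ln(e+M_0)\big)^{-1/4},\qquad M_0=\|u_0\|_2^3\big(\|J_0\|_2+\|\Omega_0\|_2\big).
$$
Then \eqref{NS} has a unique global solution $u\in C([0,\infty);H^2)\cap L^2_{loc}([0,\infty);H^3)$.
\end{thm}

Section \ref{S2} contains the inequalities that do not involve time. Theorem \ref{main} is proved in Section \ref{S3}, and Theorem \ref{global} in Section \ref{S4}.

\medskip
\textbf{Notations.} Scalar functions on $\R^3$ are axisymmetric. We write $dx=r\,dr\,dz$, $\|\cdot\|_q$ for the norm of $L^q(dx)$, and $H^\infty=\bigcap_mH^m$. At fixed $r$, the scalar product of $L^2_z=L^2(\R)$ is $\langle\cdot,\cdot\rangle$. The uncentered maximal operator in $z$ is $\cM$. It is bounded on $L^q$, $q>1$, with any weight that depends only on $r$. The constants $C$, and those implied by $\lesssim$, are absolute. Throughout,
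$$
p=\tfrac72,\qquad\beta=p-2=\tfrac32 .
$$
For $h=h(r,z)$ we set $\tilde h=h(r,z')$, $[h]=h-\tilde h$, and
$$
d\mu=\frac{dr\,dz\,dz'}{r^3|z-z'|^3},\qquad \cH(h)=\int\frac{|[h]|^p}{r^2}\,d\mu .
$$

\section{Preliminaries}\label{S2}
Let $\cU=(\Delta+\frac2r\partial_r)^{-1}\partial_z$, so that $U=\cU\Omega$. For $f\in C_c^\infty$ we have $\cU f=v^r/r$, where $v$ is the velocity field with vorticity $rfe_\theta$. By the first bound below, $\cU$ extends to a map $L^2\to\dot H^1(\R^3)$.

\begin{lem}\label{BS}
Let $f\in L^2$ and $V=\cU f$. Then
\begin{gather}
\|\nabla V\|_2+\|V\|_6+\|r^{-1/4}V\|_4\lesssim\|f\|_2,\qquad \|V\|_4\lesssim\|rf\|_4,\label{bs1}\\
\|V_r/r\|_2+\sup_r\|V_z\|_{L^2_z}\lesssim\|f_z\|_2,\qquad\|V\|_\infty^2\lesssim\|f\|_2\|f_z\|_2 .\label{bs2}
\end{gather}
If $r^2f=-\eta_z$, then
\begin{equation}\label{bs3}
\cH(r^2V)\lesssim\cH(\eta).
\end{equation}
\end{lem}
\begin{proof}
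By density, it suffices to prove \eqref{bs1} and \eqref{bs2} for $f\in C_c^\infty$. The bounds
$$
\|\nabla V\|_2\lesssim\|f\|_2,\qquad\|\nabla^2V\|_2\lesssim\|f_z\|_2,\qquad\|V\|_4\lesssim\|rf\|_4
$$
are in \cite[Lemmas 2.2, 2.3]{CFZ} and \cite[Lemma 2.1]{Wei}. The Sobolev-Hardy inequality $\|r^{-1/4}V\|_4\lesssim\|\nabla V\|_2$ is a case of \cite[Lemma 2.4]{CFZ}. The trace inequality $\sup_r\|V_z\|_{L^2_z}\lesssim\|\nabla^2V\|_2$ is \cite[Lemma 3.2]{Pal}. It follows from Plancherel's theorem and $\int_{\R^2}k^2(|\xi|^2+k^2)^{-2}d\xi=\pi$. Since $V_r/r$ is an eigenvalue of $\nabla^2V$, the inequalities of Sobolev and Agmon give the rest.

For \eqref{bs3}, regard $r$ as the radial variable of $\R^4$. Then $V_z=\mathcal Rf$, where $\mathcal R=\partial_z^2\Delta_{\R^5}^{-1}$. This operator is bounded on $L^q(\R^5)$ with the $A_q$ weight $r^\alpha$, $-4<\alpha<4(q-1)$ \cite[Chapter V]{Stein}, and in particular on $L^2(dx)$. For fixed $z'-z$ we thus have $[V]=\mathcal R(r^{-2}[\eta])$ up to sign. Apply the weighted bound with $q=p$ and $\alpha=2p-8=-1$, and integrate in $z'-z$.
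\end{proof}

We need three inequalities on the line.

\begin{lem}\label{line}
Let $h$ be a bounded function of $z$ with $h_z\in L^2(\R)$. For $q\in\{p-1,p\}$,
\begin{equation}\label{l1}
\int\frac{|[h]|^q}{|z-z'|^3}\,dz'\lesssim\|h\|_\infty^{q-2}(\cM h_z)^2 .
\end{equation}
If $|h|\le1$ and $h\in H^\infty(\R)$, then
\begin{gather}
\int\frac{|[h]|^{p-1}}{|z-z'|^2}\,dz'\lesssim G^{1/2},\quad\text{where }G=\int\frac{|[h]|^p}{|z-z'|^3}\,dz',\label{l2}\\
\int h_z^4\,dz\lesssim\iint\frac{|[h]|^{p-2}[h_z]^2}{|z-z'|^3}\,dz\,dz' .\label{l3}
\end{gather}
\end{lem}
\begin{proof}
Since $q>2$, \eqref{l1} follows from $|[h]|\le\min(2\|h\|_\infty,|z-z'|\cM h_z)$. For \eqref{l2}, split the integral at $|z-z'|=\rho$. H\"older's inequality bounds it by $C(G^{1-1/p}\rho^{1-2/p}+\rho^{-1})$, and we take $\rho=G^{-1/2}$.

For \eqref{l3}, let $w(z,\zeta)=h(z+\zeta/2)-h(z-\zeta/2)$ and $A=w/\zeta$. Then $A(z,0)=h_z$ and $\zeta A_{\zeta\zeta}+2A_\zeta=w_{\zeta\zeta}=\frac14w_{zz}$. Multiplying by $A^3$ and integrating by parts over $\zeta>0$, $z\in\R$, we get
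$$
\frac14\int h_z^4\,dz+3\iint\zeta A^2A_\zeta^2\,d\zeta\,dz=\frac34\iint\frac{w^2w_z^2}{\zeta^3}\,d\zeta\,dz .
$$
Finally $w^2\lesssim|w|^{p-2}$, because $|w|\le2$.
\end{proof}

We now define the splitting. Let
$$
\cB=\{\eta_z\in L^2(\R):\|\eta\|_\infty\le1\}.
$$
This is the set of $y\in L^2(\R)$ with $|\int_Iy|\le2$ for all bounded intervals $I$, so it is closed and convex. For $\vp\in H^1(\R)$,
\begin{equation}\label{dual}
\sup_{y\in\cB}\langle y,\vp\rangle=\int|\vp_z|\,dz .
\end{equation}
For $a>0$, let $\cK_a$ be the closed convex set of all $Y\in L^2(dx)$ with $r^2Y(r,\cdot)\in a\cB$ for a.e.\ $r$. Given $f\in L^2$, let $Y$ be its nearest point in $\cK_a$, and set $\cS_af=f-Y$. Thus $Y(r,\cdot)$ is the projection of $f(r,\cdot)$ onto $ar^{-2}\cB$. On each vertical line, both $f\mapsto Y$ and $\cS_a$ are $1$-Lipschitz in $L^2_z$ and vanish at $0$.

\begin{lem}\label{proj}
Let $f\in H^\infty(\R^3)$ and $\vp=\cS_af$. Write $Y=f-\vp=-r^{-2}\eta_z$ with $|\eta|\le a$. Then $\vp\in H^1(\R^3)$ and
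\begin{gather}
r^2\langle Y,\vp\rangle=a\int|\vp_z|\,dz,\qquad \eta\vp_z=a|\vp_z|,\qquad Y\vp_z=0,\label{p1}\\
\|\nabla\vp\|_2^2\le-\int\vp\,(\Delta+\tfrac2r\partial_r)f\,dx .\label{p2}
\end{gather}
Moreover, for $\Phi\in C^1_c(\{r>0\})$,
\begin{equation}\label{p3}
\int\Phi\,rY\vp_r\,dx=\int\frac\eta r\,(\Phi_z\vp_r-\Phi_r\vp_z)\,dx .
\end{equation}
\end{lem}
\begin{proof}
The function $y=r^2Y$ is the projection of $r^2f(r,\cdot)$ onto the fixed, translation-invariant set $a\cB$. Hence $y$ and $\vp$ lie in $H^1(\R)$ for each $r$, and are locally Lipschitz functions of $r>0$ with values in $L^2_z$. Also, $y$ maximizes $\langle\cdot,\vp\rangle$ over $a\cB$. With \eqref{dual} and $\langle y,\vp\rangle=\int\eta\vp_z\,dz$, this gives the first two identities in \eqref{p1}. At almost every point where $\vp_z\ne0$, the $C^1$ function $\eta(r,\cdot)$ therefore has an extremum, and this gives the third.

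Comparing the maximizing property for two radii, or for two translates in $z$, we find $\langle y_1-y_2,\vp_1-\vp_2\rangle\ge0$. Consequently
$$
\langle y_r,\vp_r\rangle\ge0,\qquad\langle y_z,\vp_z\rangle\ge0 .
$$
The second inequality yields $-\langle\vp,f_{zz}\rangle\ge\|\vp_z\|^2_{L^2_z}$. For the radial part, use $r(f_{rr}+\frac3rf_r)=\partial_r(r^{-1}\partial_r(r^2f))$ and $r^2f=y+r^2\vp$. Integration by parts and the first inequality give
$$
-\int_\rho^{\rho'}\langle\vp,f_{rr}+\tfrac3rf_r\rangle\,r\,dr\ge\int_\rho^{\rho'}\|\vp_r\|^2_{L^2_z}\,r\,dr+B(\rho)-B(\rho'),
$$
where $B=\langle\vp,2f+rf_r-\vp\rangle$. Since $\langle\vp,f\rangle\ge\|\vp\|_{L^2_z}^2$, we have $\liminf_{\rho\to0}B(\rho)\ge0$. Since $B\in L^1(1,\infty)$, it tends to $0$ along a sequence $\rho'\to\infty$. This proves \eqref{p2}. As the axis is removable for $H^1$, it also shows that $\vp\in H^1(\R^3)$.

By linearity, it suffices to prove \eqref{p3} for $\Phi\ge0$. Let $\Delta_h\vp=\vp(r+h,z)-\vp(r,z)$. By \eqref{p1}, $\eta\,\Delta_h\vp_z\le a\Delta_h|\vp_z|$. Integrating by parts in $z$, we obtain
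$$
\iint\Phi\,y\,\Delta_h\vp\,dr\,dz\le\iint\big(\eta\Phi_z\Delta_h\vp+a|\vp_z|\Delta_{-h}\Phi\big)\,dr\,dz .
$$
Divide by $h$. The limits $h\to0^+$ and $h\to0^-$ give the two inequalities that make up \eqref{p3}.
\end{proof}

For the rest of this section, fix $f\in H^\infty(\R^3)$ and $\kappa>0$. For $n\ge0$, let $\vp_n,Y_n,\eta_n$ be as in Lemma \ref{proj} with $a=a_n=2^{-n}\kappa$, and put
\begin{equation}\label{defs}
\begin{gathered}
D_n=\|\nabla\vp_n\|_2^2,\qquad P_n=a_n\int\frac{|\partial_z\vp_n|}{r^4}\,dx=\int_0^\infty\langle Y_n,\vp_n\rangle\frac{dr}r,\\
N=\sum_n2^{-\beta n}\|\vp_n\|_2^2,\qquad D=\sum_n2^{-\beta n}D_n,\qquad P=\sum_n2^{-\beta n}P_n .
\end{gathered}
\end{equation}
We have $N\lesssim\|f\|_2^2$, and $D<\infty$ by \eqref{p2}. The next lemma takes the place of Hardy's inequality.

\begin{lem}\label{layers}
For $\psi\in\cK_c$ and every integer $k\ge0$,
\begin{equation}\label{dil}
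\int_0^\infty|\langle\psi,\vp_n\rangle|\frac{dr}r\le4^{-k}\frac c{a_n}P_n+k\,\|\psi/r\|_2D_n^{1/2},
\end{equation}
where the last term is absent if $k=0$. Furthermore,
\begin{equation}\label{lay}
P\lesssim D,\qquad \sup_n\|rY_n\|_4^4\lesssim\kappa^2D,\qquad\cH(\eta_0)\lesssim\kappa^\beta D .
\end{equation}
\end{lem}
\begin{proof}
Write $\vp_n(r)=\vp_n(2^{-k}r)+(\vp_n(r)-\vp_n(2^{-k}r))$. By \eqref{dual} and a change of variable, the first part contributes at most $4^{-k}ca_n^{-1}P_n$. By Minkowski's inequality, the second part has norm at most $k\ln2\,\|\partial_r\vp_n\|_2$ in $L^2(r^{-1}dr\,dz)$. This proves \eqref{dil}.

Let $\psi_n=Y_n-Y_{n+1}=\vp_{n+1}-\vp_n$, which lies in $\cK_{3a_n/2}$, and let $t_n=r^{-2}\int|\partial_z\vp_n|\,dz$. We have $\langle Y_m,\vp_n\rangle\le a_mt_n$, with equality for $m=n$. Hence
\begin{equation}\label{psi}
\langle\psi_n,\vp_n\rangle\ge\tfrac12a_nt_n,\qquad\|\psi_n\|_{L^2_z}^2\le\langle\psi_n,\vp_{n+1}\rangle\le a_{n+1}t_{n+1}.
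\end{equation}
In particular $\|\psi_n/r\|_2^2\le P_{n+1}$, and \eqref{dil} with $k=1$ gives
\begin{equation}\label{rec}
\tfrac12P_n\le\tfrac38P_n+(P_{n+1}D_n)^{1/2}.
\end{equation}
If $P<\infty$, summing gives $P\lesssim(PD)^{1/2}$, as claimed. To see that $P<\infty$, repeat the argument with the integrals defining $P_n$ restricted to $r>\rho$, where they are at most $\rho^{-2}\|f\|_2^2$. The interval $(\rho/2,\rho)$ adds at most $\sup_r\|f\|^2_{L^2_z}$ to the right side of \eqref{rec}. So the truncated sums are bounded uniformly in $\rho$.

Integration by parts gives $\int\xi_z^4\,dz\le9\|\xi\|_\infty^2\int\xi_{zz}^2\,dz$. With $\xi=\eta_m-\eta_{m+1}$, this yields
$$
\|r\psi_m\|_4^4\lesssim a_m^2(D_m+D_{m+1})\lesssim2^{-(2-\beta)m}\kappa^2D .
$$
Since $Y_n=\sum_{m\ge n}\psi_m$ as distributions on $\{r>0\}$ and $\beta<2$, the second bound in \eqref{lay} follows.

For the third, note that $|[\eta_0]|\le2a_n+|z-z'|\,\cM(r^2(\vp_n-\vp_0))$ for each $n$. Therefore
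$$
\int1_{\{|[\eta_0]|>4a_n\}}\frac{d\mu}{r^2}\lesssim a_n^{-2}\Big\|\frac{\vp_n-\vp_0}r\Big\|_2^2\le a_n^{-2}\Big(\sum_{m\le n}P_m^{1/2}\Big)^2 .
$$
Multiply by $a_n^p$ and sum. Since $|[\eta_0]|\le2a_0$, the left side then dominates a constant multiple of $\cH(\eta_0)$. By Young's inequality for sequences, the right side is at most $C\kappa^\beta P$.
\end{proof}

We can now estimate the source term without any logarithm.

\begin{lem}\label{source}
If $\gamma/r^4\in H^\infty(\R^3)$, $\gamma$ vanishes for large $r$, and $|\gamma|\le\kappa$, then
$$
\sum_n2^{-\beta n}\Big|\int\vp_n\frac{\gamma_z}{r^4}\,dx\Big|\le\frac18D+C\kappa^{-\beta}\cH(\gamma).
$$
\end{lem}
\begin{proof}
Let $w=\gamma_z/r^2$ and $w_m=\cS_{a_m}w$, so that $w_0=0$. We first show that
\begin{equation}\label{approx}
\sum_m2^{-\beta m}\|w_m/r\|_2^2\lesssim\kappa^{-\beta}\cH(\gamma).
\end{equation}
Fix $r$ and $m$. The function $\gamma(r,\cdot)$ is continuous and tends to $0$ at infinity. If its oscillation is at most $a_m$, then $w_m(r,\cdot)=0$. Otherwise, proceeding from left to right, divide $\R$ into two half-lines on which the oscillation is at most $a_m$, and finitely many bounded intervals $I$ on which it equals $a_m$. Let $\xi$ agree with $\gamma$ at the division points, be affine on each $I$, and be constant on the half-lines. Then $|\gamma-\xi|\le a_m$, so
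$$
\|r^2w_m\|_{L^2_z}^2\le\|\xi_z\|_{L^2_z}^2\le\sum_I\frac{a_m^2}{|I|}.
$$
The embedding $W^{1/2,4}(I)\subset C^{1/4}(I)$ \cite[Theorem 8.2]{DPV}, applied to $\gamma$ minus its mean and rescaled, gives
$$
\frac{a_m^4}{|I|}\lesssim\iint_{I\times I}\frac{[\gamma]^4}{|z-z'|^3}\,dz\,dz' .
$$
On $I\times I$ we have $|[\gamma]|\le a_m$. Hence
$$
\|w_m/r\|_2^2\lesssim a_m^{-2}\int1_{\{|[\gamma]|\le a_m\}}[\gamma]^4\,\frac{d\mu}{r^2}.
$$
Since $\sum_{a_m\ge s}a_m^{\beta-2}\lesssim s^{\beta-2}$ and $\beta+2=p$, we obtain \eqref{approx}.

Now fix an integer $L\ge1$ and write
$$
w=(w-w_{n+L})+\sum_{k=1}^{n+L}(w_{n+L-k+1}-w_{n+L-k}).
$$
The first term lies in $\cK_{a_{n+L}}$, and we apply \eqref{dil} to it with $k=0$. The $k$th summand lies in $\cK_{2a_{n+L-k}}$, and we apply \eqref{dil} to it with that $k$. Setting $\tau_m=\|w_m/r\|_2+\|w_{m+1}/r\|_2$, we get
$$
\Big|\int\vp_n\frac{\gamma_z}{r^4}\,dx\Big|\le3\cdot2^{-L}P_n+D_n^{1/2}\sum_{k=1}^{n+L}k\,\tau_{n+L-k}.
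$$
By the Cauchy-Schwarz inequality, the weighted sum over $n$ is at most
$$
3\cdot2^{-L}P+D^{1/2}\Big(\sum_m2^{-\beta m}\tau_m^2\Big)^{1/2}\sum_{k\ge1}k\,2^{\beta(L-k)/2}.
$$
By \eqref{lay}, there is an absolute $L$ with $3\cdot2^{-L}P\le D/16$. Young's inequality and \eqref{approx} complete the proof.
\end{proof}

\section{Proof of the regularity criterion}\label{S3}
Let $u\in C([0,T^*);H^2)\cap L^2_{loc}([0,T^*);H^3)$ be the maximal strong solution with data $u_0$. It is axisymmetric, agrees on $[0,T^*)$ with every Leray-Hopf solution with the same data, and satisfies
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\|u_0\|_2^2 .
\end{equation}
On $(0,T^*)$, the functions $u$, $u^\theta/r$, $U$ and $\Omega$ are smooth in time with values in $H^\infty$. Moreover $J,\Omega\in C([0,T^*);L^2)$, since $\|J\|_2+\|\Omega\|_2\lesssim\|\nabla^2u\|_2$. We start with a variant of \cite[Lemma 3.1]{CFZ}.

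\begin{lem}\label{cont}
If $U=V+Z$ with $V\in L^\infty(0,T^*;L^6)$ and $Z\in L^4(0,T^*;L^4)$, then $T^*=\infty$.
\end{lem}
\begin{proof}
Suppose $T^*<\infty$, and let $h=(u^\theta)^2/r$. Testing the equation of $u^\theta$ with $(u^\theta)^3/r^2$ gives
\begin{align*}
\frac14\frac d{dt}\|h\|_2^2+\frac34\|\nabla h\|_2^2+\frac34\Big\|\frac{u^\theta}r\Big\|_4^4&=-\frac32\int Uh^2\,dx\\
&\le\frac34\|\nabla h\|_2^2+C\big(\|V\|_6^{4/3}+\|Z\|_4^{8/5}\big)\|h\|_2^2 ,
\end{align*}
by the H\"older and Gagliardo-Nirenberg inequalities. Hence $u^\theta/r\in L^4(0,T^*;L^4)$. By \cite[Lemma 2.5]{CFZ}, this condition allows $u$ to be continued past $T^*$, a contradiction.
\end{proof}

In the next three lemmas, $\varepsilon,R\in(0,1]$ and $E\ge e$ are constants such that
\begin{equation}\label{setting}
|\Gamma|\le\varepsilon\ \text{ on }(0,T^*)\times\{r\le R\},\qquad\varepsilon^4\ln E\le c_0,
\end{equation}
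where $c_0>0$ is a small absolute constant. Let $\chi(r)$ be a standard cutoff, equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. Set
$$
\kappa=\varepsilon^2,\qquad\ell=E^{-2},\qquad g=\chi\Gamma/\varepsilon ,
$$
so that $|g|\le1$. We use the notation \eqref{defs} with $f=\Omega(t)$, and split
$$
U=V+Z,\qquad V=\cU\vp_0,\qquad Z=\cU Y_0 .
$$
Using \eqref{bs2} for $\ell<r<1$ and \eqref{bs1} for $r>1$, we find
\begin{equation}\label{log}
\|1_{r>\ell}\,r^{-1}\nabla V\|_2^2\lesssim D\ln E+N .
\end{equation}
Lemmas \ref{BS} and \ref{layers} give
\begin{equation}\label{Z}
\|Z\|_4^4\lesssim\kappa^2D,\qquad\cH(r^2Z)\lesssim\kappa^\beta D .
\end{equation}
At times when $N\le E$, Lemma \ref{BS} and \eqref{l1} also give
\begin{equation}\label{core}
\begin{gathered}
\|1_{r<2\ell}V\|_4^4\lesssim\ell N^2\le1,\\
\cH(1_{r<\ell}\,r^2V)\lesssim\ell\|V\|_\infty^{3/2}\|V_z\|_2^2\lesssim\ell N^{11/8}D^{3/8}\lesssim1+D .
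\end{gathered}
\end{equation}
We collect the lower order terms in
$$
\Lambda(t)=1+N+R^{-5}(1+\|u_0\|_2^2)\|\nabla u\|_2^2 .
$$

\begin{lem}\label{vort}
At every $t\in(0,T^*)$ with $N(t)\le E$,
$$
\frac{dN}{dt}+D\le C\kappa^2\cH(g)+C\Lambda .
$$
\end{lem}
\begin{proof}
The squared distance to $\cK_a$ is a $C^1$ function on $L^2$ with gradient $2\cS_a$. Thus $\frac12\frac d{dt}\|\vp_n\|_2^2=\int\vp_n\partial_t\Omega\,dx$, and $N$ may be differentiated term by term. Since $\operatorname{div}b=0$ and $Y_n\partial_z\vp_n=0$,
$$
-\int\vp_n\,b\cdot\nabla\Omega\,dx=\int(\vp_n+Y_n)\,b\cdot\nabla\vp_n\,dx=\int U\,rY_n\partial_r\vp_n\,dx=:Q_n .
$$
By \eqref{sys} and \eqref{p2},
\begin{equation}\label{Nn}
\frac12\frac d{dt}\|\vp_n\|_2^2+D_n\le Q_n+\int\vp_n\frac{\partial_z(\Gamma^2)}{r^4}\,dx .
\end{equation}

\textbf{The transport term.} Let $\sigma(r)$ be a standard cutoff, equal to $0$ for $r\le\ell$ and to $1$ for $r\ge2\ell$. Write $U=\sigma V+W$. By \eqref{Z} and \eqref{core}, $\|W\|_4\lesssim1+\kappa^{1/2}D^{1/4}$. Identity \eqref{p3} with $\Phi=\sigma V$ gives
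\begin{align*}
Q_n={}&\int W\,rY_n\partial_r\vp_n\,dx+\int\frac{\sigma\eta_n}r\,(V_z\partial_r\vp_n-V_r\partial_z\vp_n)\,dx\\
&-\int\frac{\sigma'}r\,V\eta_n\partial_z\vp_n\,dx .
\end{align*}
To justify this choice of $\Phi$, approximate $V$ in $\dot H^1$ by test functions. All terms converge, because $rY_n\in L^2\cap L^4$ (note that $\|rY_n\|_2\le\|\omega^\theta\|_2$) and, by interpolation between $L^1$ and $L^2$,
$$
\|1_{\ell<r<2\ell}\,\partial_z\vp_n\|_{6/5}\lesssim(\ell^4P_n/a_n)^{2/3}D_n^{1/6}.
$$
The same bound shows that the last integral in $Q_n$ is at most
$$
Ca_n^{1/3}\ell^{2/3}\|V\|_6P_n^{2/3}D_n^{1/6}\lesssim P_n^{2/3}D_n^{1/6}
$$
in absolute value. With \eqref{lay} and \eqref{log}, we obtain
$$
|Q_n|\lesssim\big(D^{1/4}+\kappa D^{1/2}+\kappa(D\ln E+N)^{1/2}\big)D_n^{1/2}+P_n^{2/3}D_n^{1/6}.
$$
Sum by H\"older's inequality, and use $P\lesssim D$ and $\kappa^2\ln E\le c_0$. For $c_0$ small,
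\begin{equation}\label{Q}
\sum_n2^{-\beta n}|Q_n|\le C\big(c_0^{1/2}D+(ND)^{1/2}+D^{3/4}+D^{5/6}\big)\le\frac18D+C(1+N).
\end{equation}

\textbf{The source term.} Write $\Gamma^2=\kappa g^2+(1-\chi^2)\Gamma^2$. Since $\cH(\kappa g^2)\le(2\kappa)^p\cH(g)$, Lemma \ref{source} bounds the weighted sum of the contributions of $\kappa g^2$ by $\frac18D+C\kappa^2\cH(g)$. For the other part, integrate by parts in $z$. Its weighted sum is at most $\frac18D+C\|1_{r>R/2}\,u^\theta/r\|_4^4$. Ladyzhenskaya's inequality in the half-plane gives
$$
\|1_{r>R/2}\,u^\theta/r\|_4^4\lesssim R^{-5}\iint|r^{1/2}u^\theta|^4\,dr\,dz\lesssim R^{-5}\|u\|_2^2\|\nabla u\|_2^2\le\Lambda .
$$
Inserting these bounds and \eqref{Q} into \eqref{Nn} proves the lemma.
\end{proof}

It remains to control $\cH(g)$. Define
$$
F(s,\tilde s)=|s-\tilde s|^p\Big(1+\frac{s^2+\tilde s^2}{200}\Big),\qquad\cG(t)=\int F(g,\tilde g)\,d\mu .
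$$
The second factor in $F$ makes the dissipation control $g_r$ itself, and not only its differences. By \eqref{l1},
\begin{equation}\label{G0}
\cG\lesssim\|g_z/r^2\|_2^2\le\kappa^{-1}\|J\|_2^2 .
\end{equation}

\begin{lem}\label{swirl}
At every $t\in(0,T^*)$ with $N(t)\le E$,
$$
\frac{d\cG}{dt}+\frac1{400}\cH(g)\le CD\ln E+C\kappa^{-1}\Lambda .
$$
\end{lem}
\begin{proof}
By \eqref{sys},
$$
\partial_tg+b\cdot\nabla g-g_{rr}+\frac{g_r}r-g_{zz}=f_\chi:=\frac1\varepsilon\Big(\Gamma\big(u^r\chi'-\chi''+\frac{\chi'}r\big)-2\chi'\Gamma_r\Big).
$$
Here $f_\chi$ is supported in $R/2\le r\le R$, and $|f_\chi|\lesssim\varepsilon^{-1}|\nabla u|$. We write $F$ for $F(g,\tilde g)$, and $F_1,F_2$ for the partial derivatives of $F$ at $(g,\tilde g)$. They satisfy $|F_1|+|F_2|\lesssim|[g]|^{p-1}$. Since $g/r^2\in H^\infty$, we have $F=O(r^7\min(1,|z-z'|)^{7/2})$, so the integrations by parts below produce no boundary terms. Set
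$$
H=\int\Big(|[g]|^{p-2}\big([g_r]^2+[g_z]^2\big)+|[g]|^p\big(g_r^2+\tilde g_r^2+r^{-2}\big)\Big)d\mu\ \ge\cH(g),
$$
and let $G(r,z)$ be as in \eqref{l2} with $h=g(r,\cdot)$. By \eqref{l1} and \eqref{l3},
\begin{equation}\label{G}
\|G/r^2\|_2\lesssim\|\cM g_z/r\|_4^2\lesssim H^{1/2}.
\end{equation}

\textbf{Diffusion.} For $|s|,|\tilde s|\le1$, the Hessian of $F$ satisfies
$$
F''(\xi,\tilde\xi)\ge8|s-\tilde s|^{p-2}(\xi-\tilde\xi)^2+\tfrac1{200}|s-\tilde s|^p(\xi^2+\tilde\xi^2).
$$
Indeed, the mixed term in the product rule is bounded in absolute value by
$$
\tfrac{8p^2}{200}|s-\tilde s|^{p-2}(\xi-\tilde\xi)^2+\tfrac1{200}|s-\tilde s|^p(\xi^2+\tilde\xi^2),
$$
and $p(p-1)-8p^2/200>8$. Next,
$$
\int(\partial_z+\partial_{z'})^2F\,d\mu=0,\qquad\int(\partial_r^2-r^{-1}\partial_r)F\,d\mu=8\int\frac F{r^2}\,d\mu .
$$
So the contribution of diffusion to $d\cG/dt$ equals
$$
8\int\frac F{r^2}\,d\mu-\int\big(F''(g_r,\tilde g_r)+F''(g_z,\tilde g_z)\big)\,d\mu .
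$$
Hardy's inequality $\int h^2r^{-5}dr\le\frac14\int h_r^2r^{-3}dr$, with $h=|[g]|^{p/2}$, gives
$$
\cH(g)\le\frac{49}{64}\int|[g]|^{p-2}[g_r]^2\,d\mu .
$$
Since $F\le1.01|[g]|^p$ and $8\cdot1.01\cdot\frac{49}{64}<7$, diffusion contributes at most $-H/200$.

\textbf{The cutoff.} By symmetry in $z,z'$, \eqref{l1} with $q=p-1$, and \eqref{G}, the contribution of $f_\chi$ is at most
$$
C\|f_\chi/r^2\|_2\|\cM g_z/r\|_4^2\lesssim(\kappa^{-1}\Lambda)^{1/2}H^{1/2}.
$$

\textbf{Transport.} The contribution of $b$ is
$$
-\int\big(r\tilde U\partial_rF+u^z\partial_zF+\tilde u^z\partial_{z'}F+r[U]F_1g_r\big)\,d\mu .
$$
Let a bar denote the mean over the interval between $z$ and $z'$. Because $\partial_zu^z=-2U-rU_r$, the divergence of the field $(r\tilde U,u^z,\tilde u^z)$ with respect to $\mu$ is
$$
(-2\tilde U+r\tilde U_r)-(2U+rU_r)-(2\tilde U+r\tilde U_r)+3(2\bar U+r\bar U_r).
$$
Hence the contribution equals $I_1(U)+I_2(U)+I_3(U)$, with the linear forms
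\begin{gather*}
I_1(W)=\int F\,(6\bar W-2W-4\tilde W)\,d\mu,\qquad I_2(W)=\int F\,r\partial_r(3\bar W-W)\,d\mu,\\
I_3(W)=-\int r[W]F_1g_r\,d\mu .
\end{gather*}

We first give bounds that use no derivative of $W$. We have $|W|,|\bar W|\le\cM W$, and $\tilde W$ is handled by symmetry. By \eqref{G},
$$
\int r^2(\cM W)^2|[g]|^p\,d\mu=\int(\cM W)^2\frac G{r^2}\,dx\lesssim\|W\|_4^2H^{1/2}.
$$
The Cauchy-Schwarz inequality therefore gives $|I_1(W)|\lesssim\|W\|_4H^{3/4}$. It also gives $|I_2(Z)|\lesssim\|Z\|_4H^{3/4}$, since $Z=U-V$ is bounded and
\begin{gather*}
I_2(Z)=-\int(3\bar Z-Z)(r\partial_rF-2F)\,d\mu,\\
|\partial_rF|\lesssim|[g]|^{p-1}|[g_r]|+|[g]|^p(|g_r|+|\tilde g_r|).
\end{gather*}
By H\"older's inequality,
$$
|I_3(W)|\lesssim H^{1/2}\Big(\int[r^2W]^2|[g]|^{p-2}\frac{d\mu}{r^2}\Big)^{1/2}\le\cH(r^2W)^{1/p}H^{1-1/p}.
$$
We apply these bounds on $I_1$ and $I_3$ to $W=Z$ and to $W=1_{r<\ell}V$.

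For $W=1_{r>\ell}V$, we use instead
$$
|6\bar W-2W-4\tilde W|+|[W]|\lesssim|z-z'|\,\cM W_z .
$$
By \eqref{l2} and $|[g]|\le2$,
$$
|I_1(W)|+|I_3(W)|\lesssim\iint(\cM W_z)\,G^{1/2}(1+r|g_r|)\,\frac{dr\,dz}{r^3}\lesssim\|1_{r>\ell}V_z/r\|_2H^{1/2}.
$$
The only remaining term is $I_2(V)$. By \eqref{bs2} and \eqref{G},
$$
|I_2(V)|\lesssim\int\frac{\cM V_r}r\,\frac G{r^2}\,dx\lesssim D^{1/2}H^{1/2}.
$$

Adding all contributions and applying Young's inequality, we arrive at
\begin{align*}
\frac{d\cG}{dt}+\frac H{400}\lesssim{}&\|1_{r>\ell}V_z/r\|_2^2+D+\|Z\|_4^4+\cH(r^2Z)\\
&+\|1_{r<\ell}V\|_4^4+\cH(1_{r<\ell}\,r^2V)+\kappa^{-1}\Lambda .
\end{align*}
The lemma follows from \eqref{log}--\eqref{core}.
\end{proof}

The two differential inequalities combine into a quantitative criterion.

\begin{lem}\label{quant}
There is an absolute constant $C_0$ such that, for $0<T<\infty$, the conditions \eqref{setting} and
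\begin{equation}\label{E}
E\ge C_0e^{C_0T}\big(1+\|\Omega_0\|_2^2+\|J_0\|_2^2+R^{-5}(1+\|u_0\|_2^4)\big)
\end{equation}
imply $T^*>T$.
\end{lem}
\begin{proof}
Suppose $T^*\le T$. Let $\mathcal E=N+C_1\kappa^2\cG$, where the absolute constant $C_1$ is so large that Lemma \ref{swirl} absorbs the term $C\kappa^2\cH(g)$ of Lemma \ref{vort}. As long as $\mathcal E\le E$,
$$
\frac{d\mathcal E}{dt}+D\le C\kappa^2(\ln E)D+C\Lambda\le\frac12D+C\Lambda,
$$
provided $c_0$ is small. This fixes $c_0$. By \eqref{G0},
$$
\limsup_{t\to0}\mathcal E(t)\lesssim\|\Omega_0\|_2^2+\|J_0\|_2^2 .
$$
For $C_0$ large, we thus have $\mathcal E\le E$ on some interval $(0,t)$. On any such interval, Gronwall's inequality, \eqref{energy} and \eqref{E} give
$$
\mathcal E(t)+\frac12\int_0^tD\,ds\le\frac E2 .
$$
By continuity, this holds for all $t<T^*$. Then \eqref{bs1} and \eqref{Z} show that $V\in L^\infty(0,T^*;L^6)$ and $Z\in L^4(0,T^*;L^4)$. Lemma \ref{cont} gives $T^*=\infty$, a contradiction.
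\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

Let $\delta=(c_0/6)^{1/4}$, and suppose $T^*\le T$. By \eqref{hyp}, there are arbitrarily small $R$ for which \eqref{setting} holds with
$$
\varepsilon=\delta|\ln R|^{-1/4},\qquad E=R^{-6}.
$$
For $R$ small enough, \eqref{E} holds too, and Lemma \ref{quant} gives a contradiction. Hence $T^*>T$, and $u$ is smooth in $(0,T]\times\R^3$. \hfill$\Box$

\section{Global well-posedness}\label{S4}
To remove the dependence on $T$ from Lemma \ref{quant}, we use scaling and Leray's bound on the blow-up time.

\medskip
\noindent\textbf{Proof of Theorem \ref{global}.}

Both $M_0$ and $\|\Gamma_0\|_\infty$ are invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, so we may assume $\|u_0\|_2=1$. A strong solution is global if $\|u(t)\|_2\|\nabla u(t)\|_2$ is below an absolute constant at some time \cite{Leray}. By \eqref{energy}, there is therefore an absolute $T_1$ such that $T^*>T_1$ implies $T^*=\infty$.

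Take $T=T_1$, $R=1$ and $E=C_2(e+M_0)^2$, with an absolute constant $C_2\ge1$ for which \eqref{E} holds. Let $\varepsilon=\delta_1(\ln(e+M_0))^{-1/4}$. The maximum principle gives $|\Gamma|\le\varepsilon$ on $(0,T^*)\times\R^3$, and
$$
\varepsilon^4\ln E\le\delta_1^4(2+\ln C_2)\le c_0
$$
if $\delta_1$ is small. Lemma \ref{quant} gives $T^*>T_1$, and so $T^*=\infty$. \hfill$\Box$

\end{document}
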